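\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Chains of free curves and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
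We give a short proof of Gounelas' theorem that, in characteristic zero, a smooth projective variety with a free curve of positive genus is rationally connected. We join points by chains of deformations of the curve and then let all the gluing points collide. This needs no reduction modulo $p$, no rational quotient and no Graber--Harris--Starr theorem, and it gives rational chain connectedness in every characteristic. A known lifting argument, which we include, extends the result to curves on which the tangent bundle is ample.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$, and $C$ a smooth connected projective curve of genus $g$. Following Koll\'ar \cite[II.3.1]{kollar}, a non-constant morphism $f:C\to X$ is called \emph{free} if $f^*\sT_X$ is globally generated and $H^1(C,f^*\sT_X)=0$. A free rational curve only makes $X$ uniruled. Gounelas \cite{gounelas} showed that in positive genus the same condition is much stronger. His main theorem is the second assertion below.

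\begin{theorem*}[see \ref{main}]
If $X$ admits a free morphism from a curve of genus $g\geq1$, then $X$ is rationally chain connected. If moreover $k$ has characteristic zero, then $X$ is rationally connected.
\end{theorem*}

The proofs known to us begin by showing that $f^*\sT_X$ is ample, and then pass through positive characteristic. Gounelas uses Frobenius and Bend and Break with degree bounds to show that the maximal rationally connected (MRC) quotient of $X$ is a point or uniruled, and excludes the second case by the Graber--Harris--Starr theorem \cite{ghs}. As he notes, one can also appeal to the results on foliations in \cite{bm}, \cite{ksct}, or to \cite{peternell}. The shortest earlier route we know combines two arguments of Jovinelly, Lehmann and Riedl. In \cite[Theorem 3.2]{jlr25} they use reduction modulo $p$ and Frobenius to replace a curve on which $\sT_X$ is ample by a far more positive one. In \cite[\S6]{jlr26}, which is written in characteristic $p$, they break such a curve through two general points into a chain of rational curves. Chain connectedness in characteristic $p$, left open in \cite[Remark 5.6]{gounelas}, thus already follows from their work.

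Our point is that the curve need not be improved at all. Freeness only lets us prescribe the value of a deformation of $f$ at one point, so we use several deformations $u_1,\ldots,u_m$, where $u_{i-1}$ and $u_i$ agree at a point $c_i\in C$. Linear algebra shows that such a chain can be made to run from a fixed point $x$ to a general point $y$, \emph{with the $c_i$ still free to move}. As $C$ is proper, we can then move all the $c_i$ to a single point. The exceptional curves which appear over that point join $x$ to $y$.

The argument stays over $k$ and does not use ample bundles or degree bounds. Its tools are the tangent space to $\Hom(C,X)$ and the resolution of a rational map from a surface, used as in Mori's Bend and Break \cite{mori}. Joining points by chains from a covering family goes back to \cite{campana} and \cite{kmm}. For $m=1$ our degeneration is one of the kind used in \cite{jlr26}, and we claim no novelty in that case. Like the routes above, we pass from chains to irreducible rational curves by the standard theorem of Koll\'ar, Miyaoka and Mori.

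In the body of his paper \cite[Theorem 5.2]{gounelas}, Gounelas assumes only that $f^*\sT_X$ is ample, and adds that in characteristic $p$ the tower of MRC quotients ends in a point. We prove this form too.

\begin{corollary*}[see \ref{amplecor}]
If $f^*\sT_X$ is ample for some $f:C\to X$, then $X$ is rationally chain connected, so its first MRC quotient is already a point. In characteristic zero $X$ is rationally connected.
\end{corollary*}

Ampleness alone supplies no deformations, and for this extension we do reduce modulo a prime in order to find a free curve. That step is the one from \cite{jlr25}. It is proved in the last section and plays no part in the proof of the theorem.

\section{Globally generated vector bundles}

For a locally free sheaf $\sE\neq0$ on $C$, write $V=H^0(C,\sE)$, and let $V_a\subset V$ be the space of sections vanishing at $a\in C$. The genus enters the proof of the theorem only through the following lemma. It rests on the absence of trivial quotients, which is also used in \cite[Proposition 2.2]{gounelas}.

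\begin{lemma}\label{span}
Suppose that $g\geq1$, that $\sE$ is globally generated and that $H^1(C,\sE)=0$. Then $V=V_{a_1}+\cdots+V_{a_m}$ for some points $a_1,\ldots,a_m\in C$.
\end{lemma}

\begin{proof}
Otherwise, as $V$ is finite dimensional, some non-zero linear form $\lambda:V\to k$ vanishes on every $V_a$. The kernel of the surjection $V\otimes\sO_C\to\sE$ is a subbundle with fibres $V_a$, so $\lambda$ descends to a surjection $\sE\to\sO_C$. Since $C$ is a curve, $H^1(C,\sE)=0$ then surjects onto $H^1(C,\sO_C)\neq0$, which is absurd.
\end{proof}

\section{Chains of free morphisms}\label{chains}

Let $f:C\to X$ be free with $g\geq1$, and put $\sE=f^*\sT_X$. Since $H^1(C,\sE)=0$, the point $[f]$ has a smooth irreducible open neighbourhood $M$ in $\Hom(C,X)$. Its tangent space at $[f]$ is $V$, and the differential there of the evaluation $u\mapsto u(c)$ at a point $c\in C$ is $s\mapsto s(c)$ (see \cite[II.1.7, II.3.4]{kollar}).

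Choose $a_1,\ldots,a_m$ as in Lemma \ref{span}, and any point $a\in C$. Put $x=f(a_1)$, and let $u_0:C\to X$ be the constant map with value $x$.

\begin{definition}
The \emph{space of chains starting at $x$} is the closed subscheme
\[
Z=\bigl\{(u_1,\ldots,u_m,c_1,\ldots,c_m)\ :\ u_{i-1}(c_i)=u_i(c_i)\text{ for }1\leq i\leq m\bigr\}
\]
of $M^m\times C^m$. The gluing points and the end point of a chain define a morphism
\[
\rho:Z\to C^m\times X,\qquad (u,c)\mapsto (c,u_m(a)).
\]
\end{definition}

\begin{proposition}\label{dominant}
The image of $\rho$ contains a dense open subset $W$ of $C^m\times X$.
\end{proposition}

\begin{proof}
Smooth morphisms are open, so it suffices to show that $\rho$ is smooth at the point $z=(f,\ldots,f,a_1,\ldots,a_m)$ of $Z$. The scheme $Z$ is the inverse image of $m$ copies of the diagonal of $X\times X$. At $z$, the differential of its equations in the directions of $M^m$ is
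\[
V^m\to\bigoplus_{i=1}^m\sE\otimes k(a_i),\qquad
(s_1,\ldots,s_m)\mapsto\bigl((s_i-s_{i-1})(a_i)\bigr)_{i},
\]
where $s_0=0$. This map is surjective, since the differences $s_i-s_{i-1}$ can be chosen independently and $\sE$ is globally generated. By the Jacobian criterion $Z$ is smooth over $C^m$ at $z$, with relative tangent space
\[
\{(s_1,\ldots,s_m)\ :\ s_i-s_{i-1}\in V_{a_i}\text{ for }1\leq i\leq m\}.
\]
On this space $s_m$ takes every value in $V_{a_1}+\cdots+V_{a_m}=V$, so $s_m(a)$ takes every value in $\sE\otimes k(a)$, the tangent space of $X$ at $f(a)$. Thus $\rho$ is surjective on tangent spaces relative to $C^m$, and is therefore smooth at $z$.
\end{proof}

\section{Proving rational connectedness}

We use rational connectedness and rational chain connectedness in the sense of \cite[IV.3.2]{kollar}. Write $x\sim y$ if the points $x,y\in X$ are equal or lie on a connected finite union of rational curves. This is an equivalence relation. Both connectedness properties can be checked after extending the algebraically closed ground field, and over an uncountable field $X$ is rationally chain connected as soon as $x\sim y$ for general $x,y$ (see \cite[IV.3]{kollar}). We recall the relation between the two notions.

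\begin{theorem}[\cite{kmm}, {\cite[IV.3.10]{kollar}}]\label{kmmthm}
In characteristic zero, a smooth projective rationally chain connected variety is rationally connected.
\end{theorem}

All our rational curves come from the next lemma.

\begin{lemma}\label{collide}
Let $T$ be a smooth connected projective curve, $T^\circ\subset T$ a dense open subset and $u:T^\circ\times C\to X$ a morphism. Let $c,c':T\to C$ be morphisms, and let $\gamma,\gamma':T\to X$ be the extensions of $t\mapsto u(t,c(t))$ and $t\mapsto u(t,c'(t))$. If $c(t_0)=c'(t_0)$ for a point $t_0\in T$, then $\gamma(t_0)\sim\gamma'(t_0)$.
\end{lemma}

\begin{proof}
There is a composition of point blowups $\sigma:Y\to T\times C$, an isomorphism over $T^\circ\times C$, such that $u$ extends to a morphism $\tilde u:Y\to X$. The graphs of $c$ and $c'$ lift to morphisms $T\to Y$, whose compositions with $\tilde u$ are $\gamma$ and $\gamma'$. Both lifts send $t_0$ into the fibre $F=\sigma^{-1}(t_0,c(t_0))$, which is a point or a connected union of copies of $\bP^1$. Hence $\tilde u(F)$ is a point or a connected union of rational curves, and it contains $\gamma(t_0)$ and $\gamma'(t_0)$.
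\end{proof}

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety over an algebraically closed field $k$, and $f:C\to X$ a free morphism from a smooth projective curve of genus $g\geq1$. Then $X$ is rationally chain connected. If $k$ has characteristic zero, then $X$ is rationally connected.
\end{theorem}

\begin{proof}
Freeness is preserved by field extension, so we may assume that $k$ is uncountable. Keep the notation of Section \ref{chains}. The projection of $W$ to $X$ is a dense open subset. We show that $x\sim y$ for every point $y$ of it. Any two such points are then joined through $x$, which gives the first assertion, and the second follows from Theorem \ref{kmmthm}.

The set $W_y=\{c\in C^m:(c,y)\in W\}$ is open and non-empty. Any two points of a variety lie on an irreducible curve, so there is a closed irreducible curve $\Gamma\subset C^m$ which passes through $(a,\ldots,a)$ and meets $W_y$. By Proposition \ref{dominant}, the fibre of $\rho$ over the generic point of $\Gamma\times\{y\}$ is non-empty, so it has a point over a finite extension of $k(\Gamma)$. Let $T$ be the smooth projective curve with this function field. We obtain a surjection $(c_1,\ldots,c_m):T\to\Gamma$, a dense open subset $T^\circ\subset T$ and morphisms $u_i:T^\circ\times C\to X$ such that
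\[
u_{i-1}(t,c_i(t))=u_i(t,c_i(t))\quad(1\leq i\leq m),\qquad u_m(t,a)=y
\]
for all $t\in T^\circ$, where $u_0$ is again constant with value $x$.

Let $c_{m+1}:T\to C$ be constant with value $a$, and pick $t_0\in T$ over $(a,\ldots,a)$. Thus $c_i(t_0)=a$ for every $i$. For $1\leq i\leq m+1$, let $\gamma_i:T\to X$ extend $t\mapsto u_{i-1}(t,c_i(t))$. Then $\gamma_1$ and $\gamma_{m+1}$ are constant, with values $x$ and $y$. For $1\leq i\leq m$, the restrictions of $u_i$ to the graphs of $c_i$ and $c_{i+1}$ are $\gamma_i$ and $\gamma_{i+1}$. Lemma \ref{collide} therefore gives
\[
x=\gamma_1(t_0)\sim\gamma_2(t_0)\sim\cdots\sim\gamma_{m+1}(t_0)=y.\qedhere
\]
\end{proof}

\section{Ampleness along a curve}

It remains to weaken freeness to ampleness. The following proposition is a case of \cite[Theorem 3.2]{jlr25} (compare \cite[Theorem 5.5]{gounelas}), and we follow the same strategy. The vanishing in the middle of the proof is obtained by Serre duality, as in \cite[Proposition 9]{ksct}.

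\begin{proposition}\label{lift}
Let $\dim X>0$ and $g\geq1$, and let $f:C\to X$ be a morphism with $\sE=f^*\sT_X$ ample. Then there is a free morphism $h:C\to X$.
\end{proposition}

\begin{proof}
Fix $a\in C$ and put $D=(g+1)a$. It suffices to find $h$ with
\begin{equation}\label{vanishing}
H^1(C,h^*\sT_X(-D))=0.
\end{equation}
Indeed, for any $b\in C$ the divisor $D-b$ has degree $g$, so it is linearly equivalent to an effective divisor. Hence $h^*\sT_X(-D)$ embeds in $h^*\sT_X(-b)$ with torsion cokernel, and $H^1(C,h^*\sT_X(-b))=0$ for all $b$. It follows that $h^*\sT_X$ is globally generated with vanishing $H^1$. As $g\geq1$, this also forces $h$ to be non-constant.

By ampleness there are $n\geq1$ and a surjection $\sO_C^{\oplus\ell}\to(\Sym^n\sE)(-a)$. Choose a finitely generated subring $A\subset k$ over which $X$, $C$, $f$, $a$ and this surjection are defined, with models $\mathcal X$ and $\mathcal C$ that are smooth and projective over $S=\Spec A$ and have geometrically connected fibres. Let $s\in S$ be a closed point. Its residue field is a finite field $\bF_q$. Choose $e$ with $q^e>n(3g-1)$, and let $\phi:C_s\to C_s$ be the $q^e$-power Frobenius, an $\bF_q$-morphism of degree $q^e$.

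We claim that $h_s=f_s\circ\phi$ satisfies \eqref{vanishing} on $C_s$. If not, Serre duality gives a non-zero map $\phi^*\sE_s\to\omega_{C_s}(D)$, whose image is a line bundle $\sL$ of degree at most $3g-1$. But $\sL^{\otimes n}\otimes\phi^*\sO(-a)$ is a quotient of $\phi^*\bigl((\Sym^n\sE_s)(-a)\bigr)$, so it is globally generated. Hence $n\deg\sL\geq q^e$, contrary to the choice of $e$.

In particular the obstruction space $H^1(C_s,h_s^*\sT_{X_s})$ vanishes, so the scheme $\Hom_S(\mathcal C,\mathcal X)$ is smooth over $S$ at $[h_s]$ (see \cite[I.2.17, II.1.7]{kollar}). By semicontinuity, $[h_s]$ has an open neighbourhood $U$, smooth over $S$, on which \eqref{vanishing} holds. The image of $U$ is open, so it contains the generic point of $S$. Thus $U\times_S\Spec k$ is non-empty, and any of its $k$-points is a morphism $h$ as required.
\end{proof}

\begin{corollary}\label{amplecor}
Let $X$ be a smooth projective variety over an algebraically closed field $k$, and $f:C\to X$ a morphism from a smooth projective curve of any genus with $f^*\sT_X$ ample.
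\begin{enumerate}
\item If $k$ has characteristic zero, then $X$ is rationally connected.
\item In any characteristic $X$ is rationally chain connected. In particular, its tower of maximal rationally chain connected quotients reaches a point at the first step.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $\dim X>0$. Ampleness is preserved by finite pullback, so after replacing $C$ by a cover we may also assume that $g\geq1$. Now apply Proposition \ref{lift} and Theorem \ref{main}.
\end{proof}

\end{document}
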